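\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[theorem]

\newcommand{\res}{{\upharpoonright}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ult}{\mathrm{ult}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fP}{\mathfrak P}

\begin{document}
\title[Maximality without certificates]{Maximality of the core model without certificates}
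\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a measurable cardinal, there is no inner model with a
Woodin cardinal, and $K$ is the core model of height $\Omega$ constructed by
Steel in \cite{St}. Extenders are indexed as in \cite{MiSt}.

Let $\cN$ be the last model of a normal iteration tree on $K$, and let $F$ be
an extender that coheres with $\cN$ and is longer than every extender used in
the tree. The maximality theorem of Schimmerling and Steel \cite[2.3]{SchSt}
puts $F$ on the $\cN$-sequence, provided that $F$ is weakly countably
certified. This means, in part, that each countable piece of $F$ is induced by
an extender over a countably closed transitive set, with an ultrapower that
contains $V_{\nu(F)+1}$. They left open whether their theorem holds for
``countably closed'' extenders. We show that the certificates are often
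unnecessary, and we answer this question.

The main result is Theorem~\ref{main}. Its first half says that $F$ is on the
$\cN$-sequence whenever $\lh(F)$ has uncountable cofinality. Nothing takes the
place of the certificates: $F$ may be partial, and we do not assume that $F$ is
countably complete, or even that its ultrapower is wellfounded. The second half
concerns lengths of countable cofinality. There countable completeness is
enough, unless the ultrapower by $F$ has an extender that reaches across
$\lh(F)$ from a critical point $\mu$ with $\crit(F)<\mu<\mu^+<\lh(F)$ and
$\cf(\mu^+)=\omega$.

One would like to remove this exception, and Theorem~\ref{counter} shows that
this cannot be done. Once $K$ has a level in which such crossing occurs (two
strong cardinals are more than enough), some countably complete extender
coheres with a normal iterate of $K$, is longer than the extenders of the tree,
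and is missing from the sequence. If the universe is $K$, the tree can be taken
to be trivial. So if ``countably closed'' means countably complete, the answer
to the question in \cite{SchSt} is no. If it means that the ultrapower contains
all countable subsets of $\nu(F)$, the answer is yes, by Theorem~\ref{closed}.

Theorem~\ref{total} combines the main result with weak covering. It says that
every total extender that coheres with $K$ and has critical point at least
$\omega_2$ is on the $K$-sequence. By Theorem~\ref{counter}, totality cannot be
dropped and $\omega_2$ cannot be lowered, even for countably complete
extenders.

Several maximality theorems without certificates were known. Mitchell
\cite{Mi} treated countably complete ultrafilters below
$o(\kappa)=\kappa^{++}$. Schindler \cite[8.16]{Sd} treated countably complete
extenders that cohere with $K$ itself, below a sharp for a proper class of
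strong cardinals. He used Jensen's indexing, in which coherence is a stronger
demand, so there is no conflict with our examples. Below a Woodin cardinal,
Gitik, Schindler and Shelah \cite[3.5]{GSS} proved that if $\rho\geq\omega_2$
is a cardinal of $K$, then every sound mouse that extends $K|\rho$ and projects
to $\rho$ is a level of $K$. This applies to $F$ when the tree is trivial,
$\nu(F)$ is such a cardinal, and the premouse with top extender $F$ is already
known to be iterable. Schlutzenberg \cite{Sz2} proved that a total extender
that belongs to a mouse and coheres with it is on its sequence, and gave
versions of this for iterates. In Theorem~\ref{main}, $F$ is an arbitrary
extender of $V$.

Our comparison arguments follow the proof of \cite[8.6]{St}. The idea of
proving iterability by moving a countable hull into the region where two models
agree is used by Steel and Schlutzenberg \cite{Sz1,Sz2}, and the use of
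uncountable cofinality to bound such a hull is familiar from \cite{JSSS}. The
case that we call exceptional is the protomouse case of \cite{MiSchSt}; we deal
with it by induction on the critical point. The counterexample is in the spirit
of Steel's example of a universal weasel that is not an iterate of $K$
\cite[\S8]{St}.

We have not tried to remove the measurable cardinal $\Omega$. Also,
Theorem~\ref{main} does not subsume \cite[2.3]{SchSt}, which still applies to
certified extenders in the case that Theorem~\ref{main} leaves out.

\section{Maximality}

We write $\cN|\alpha$ for the initial segment of $\cN$ of height $\alpha$, and
$\cN\|\alpha$ for its passive reduct. Iteration trees are normal and
$\omega$-maximal. The fine structure of a type III premouse is that of its
squash. Cofinalities are computed in $V$ unless we say otherwise.

\begin{definition}
An extender $F$ of length $\lambda$ {\bf coheres with} $\cN$ iff
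$(\cN\|\lambda,F)$ is a premouse. It is {\bf countably complete} iff for every
countable set of pairs $(a,A)$ with $a\in[\nu(F)]^{<\omega}$ and $A\in F_a$,
there is an order preserving map $g$ from the union of the sets $a$ into
$\crit(F)$ such that $g[a]\in A$ for each pair.
\end{definition}

\begin{definition}\label{cross}
Let $\cM$ be an active premouse with top extender $F$. An ordinal $\mu$
{\bf crosses} $F$ iff, in $\ult(\cM,F)$,
$$\crit(F)<\mu<\mu^+<\lh(F)$$
and some extender on the sequence has critical point $\mu$ and length greater
than $\lh(F)$.
\end{definition}

\begin{theorem}\label{main}
Let $\cT$ be a normal iteration tree on $K$ of successor length $<\Omega$, with
last model $\cN$. Let $F$ cohere with $\cN$, with $\lh(F)<\Omega$, and suppose
that every extender used in $\cT$ is shorter than $F$. Then $F$ is on the
$\cN$-sequence if either
\begin{enumerate}
\item $\cf(\lh(F))>\omega$, or
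\item $F$ is countably complete, and $\cf((\mu^+)^{\cN\|\lh(F)})>\omega$ for
every $\mu$ that crosses $F$.
\end{enumerate}
\end{theorem}

We first fix some notation and list the results that we quote.

Choose an inaccessible $\Omega_0<\Omega$ with $\cT,F\in V_{\Omega_0}$. Let $W$
be the linear iterate of $K$ obtained by applying the order zero measure once
at each measurable cardinal above $\Omega_0$. Since $W$ and $K$ agree below
$\Omega_0$, we may regard $\cT$ as a tree on $W$. For the rest of this section,
trees on a single model are on $W$.

For a tree $\cT$ of successor length and an ordinal $\xi$, let $\cT[\xi]$ be
the initial segment of $\cT$ that uses exactly the extenders of length
$\leq\xi$. Suppose that $\cM$ is an $n$-sound premouse, $\xi<\rho_n(\cM)$ is a
cardinal of $\cM$, and $\cM$ agrees below $\xi$ with the last model of
$\cT[\xi]$. Then $\fP(\cT,\cM,\xi)$ is the phalanx consisting of the models of
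$\cT[\xi]$ followed by $\cM$, at degree $n$, with exchange ordinal $\xi$. Trees
on it use extenders of length $>\xi$. An extender with critical point $<\xi$ is
applied to the model that the rules for normal extensions of $\cT[\xi]$
prescribe. All other extenders are applied to $\cM$ or to later models, in the
usual way. Iterable means $(\Omega+1)$-iterable.

\medskip\noindent
(F1) \cite[\S\S3, 4, 8]{St}; for this choice of $W$ see also
\cite[\S2.1]{SchZh}. The cardinal $\Omega$ is thick in $W$. The weasel $W$ has
the hull property at all $\alpha<\Omega$ and the definability property at all
$\alpha<\Omega_0$. Let $\alpha$ be a cardinal of a model reached from $W$ by a
branch that does not drop. That model has the hull property at $\alpha$ iff no
extender $E$ on the branch satisfies $\crit(E)<\alpha<\nu(E)$. It has the
definability property at $\alpha$ if $\alpha<\Omega_0$ and $\nu(E)\leq\alpha$
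for all $E$ on the branch. Weasels in which $\Omega$ is thick are universal. If
both main branches of a coiteration start from such weasels and do not drop,
then they end in the same weasel and their embeddings fix a thick class.

\medskip\noindent
(F2) Let $\cV$ be a normal tree of successor length $<\Omega$, and let $\cQ$ be
an initial segment of its last model, or the passive reduct of one. Then each
phalanx $\fP(\cV,\cQ,\xi)$ is iterable. This is Steel's theorem on
$W$-generated phalanxes \cite[6.9 and \S9]{St}, in the form used in the last
lemma of the proof of \cite[2.3]{SchSt}.

\medskip\noindent
(F3) Suppose that $\fP(\cT,\cM,\xi)$ is not iterable; we include the case that
$\cM$ is illfounded. Then it remains so when its weasels are cut down to long
enough set-sized initial segments. Moreover, there is an elementary
$\pi:X\to V_\Omega$, with $X$ countable and transitive and any given sets in
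its range, such that the preimage of the cut-down phalanx carries an illbehaved
tree. See \cite[6.14]{St} and the proof of \cite[2.3]{SchSt}. We write bars for
preimages under $\pi$. By copying and (F2), it follows that $\fP(\cT,\cM,\xi)$
is iterable provided that for every such $\pi$ there are $\cV$ and $\cQ$ as in
(F2) and a weak $n$-embedding $e:\bar\cM\to\cQ$ with
$$e\res\bar\xi=\pi\res\bar\xi,\qquad e(\bar\xi)\leq\xi,\qquad
\cV[e(\bar\xi)]=\cT[e(\bar\xi)].$$

\medskip\noindent
(F4) Let $\cS$ be a proper initial segment of a mouse $\cN$, both satisfying
$\ZFCm$, and let $\rho$ be an infinite cardinal of $\cN$ with
$(\rho^+)^\cN\in\cS$. Then the transitive collapse $\cH$ of
$\Hull^\cS_\omega(\rho)$ is an initial segment of $\cN$. This is condensation
(\cite[\S8]{MiSt}, \cite[5.2]{Sz3}) applied to $\cJ_1(\cH)$; see
\cite[\S2]{Sz1}.

\begin{proof}[Proof of Theorem~\ref{main}]
The first lemma recognizes an extender on a branch from the embedding that it
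induces. Call $E$ \emph{compatible} with an embedding $k$ if they have the same
critical point $\mu$, and
$$A\in E_a\iff a\in k(A)$$
for all finite $a\subseteq\min(\nu(E),k(\mu))$.

\begin{lemma}\label{branch}
Let $\cQ$ be an initial segment of the last model of a normal tree $\cV$. Let
$k:\cP\to\cQ$ be an $n$-embedding with critical point $\mu$, where $\cP$ and
$\cQ$ have the same subsets of $\mu$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\cP=\Hull^\cP_{n+1}(\mu\cup p)$ for a finite set $p$ of ordinals
$\geq\mu$ whose solidity witnesses belong to $\cP$.
\item[(b)] $\cP$ is a weasel with the hull property at $\mu$, and
$\cQ=\cM^\cV_\infty$. The main branch of $\cV$ does not drop, and its embedding
and $k$ fix a thick class. Either $\mu<\Omega_0$, or $\cQ$ lacks the hull
property at $(\mu^+)^\cQ$.
\end{enumerate}
Then $\cQ=\cM^\cV_\infty$, and some extender $E$ on the main branch of $\cV$ is
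compatible with $k$. In case (a), $E$ is applied to $\cP$.
\end{lemma}

\begin{proof}
Assume (a). The $\Sigma_{n+1}$ theory of $\mu\cup p$ in $\cP$ is not in $\cP$,
and so is not in $\cQ$. It is also the theory of $\mu\cup k(p)$ in $\cQ$, so
$\rho_{n+1}(\cQ)\leq\mu$. Both $k(p)$ and $p_{n+1}(\cQ)$ are solid in $\cQ$. If
$k(p)$ and $p_{n+1}(\cQ)\setminus\mu$ differed, a solidity witness for the
lexicographically larger one would compute the missing theory associated with
the other. So they are equal, and
$$\ran(k)=\Hull_{n+1}^\cQ(\mu\cup p_{n+1}(\cQ)).$$
This hull omits $\mu$. Hence $\cQ$ is not $(n+1)$-sound, so
$\cQ=\cM^\cV_\infty$, and the main branch drops and has final degree $n$.

Let $E$ be the first extender on the branch, at or after the last drop, with
$\nu(E)>\mu$. There is one, since otherwise the hull would be all of $\cQ$. If
$\crit(E)<\mu$, then $E\res\mu$ is in $\cQ$ by the initial segment condition,
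but is not in the collapse of the hull. This is impossible, since $\cP$ and
$\cQ$ have the same subsets of $\mu$. So $\crit(E)\geq\mu$. The model to which
$E$ is applied is then generated by $\mu$ and its standard parameter, so its
image in $\cQ$ is the displayed hull. Therefore that model is $\cP$, and $k$ is
the branch embedding.

Assume (b). Then $\cQ$ has the hull property at $\mu$, but lacks the
definability property at $\mu$. Let $E$ be the first extender on the main
branch with $\nu(E)>\mu$. By (F1), $\crit(E)\geq\mu$. If $\crit(E)>\mu$, or if
there is no such $E$, then (F1) gives $\cQ$ the hull property at $\mu^+$, and
also the definability property at $\mu$ when $\mu<\Omega_0$. This contradicts
(b). So $\crit(E)=\mu$.

Let $k'$ be the branch embedding from the model to which $E$ is applied. Given
$A\subseteq[\mu]^{<\omega}$ in $\cP$, write
$A=t^\cP(b,c)\cap[\mu]^{<\omega}$, where $t$ is a Skolem term,
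$b\in[\mu]^{<\omega}$, and $c$ is fixed by $k$ and $k'$. Then $k(A)$ and
$k'(A)$ are the restrictions of $t^\cQ(b,c)$ to $k(\mu)$ and to $k'(\mu)$. So
$E$ is compatible with $k$.
\end{proof}

By the coiteration of $\fP(\cT,\cM,\xi)$ we mean its coiteration $(\cU,\cV)$ by
least disagreement with the phalanx of $\cT[\xi]$. Here $\cU$ is on
$\fP(\cT,\cM,\xi)$, and we regard $\cV$ as a normal tree on $W$ extending
$\cT[\xi]$. As usual, the initial segment condition implies that no extender
used in $\cU$ is compatible with an extender used in $\cV$.

\begin{lemma}\label{coit}
Suppose that $\cM$ is set-sized or is a weasel in which $\Omega$ is thick.
Suppose that $\cM$ agrees with the last model of $\cT[\xi]$ below
$(\xi^+)^\cM$ and has no extender of that length. If the coiteration of
$\fP(\cT,\cM,\xi)$ is successful, then the main branch of $\cU$ lies above
$\cM$ and does not drop in model or degree. It gives an $n$-embedding
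$$j:\cM\to\cQ\trianglelefteq\cM^\cV_\infty\qquad\text{with }j\res\xi=\id.$$
\end{lemma}

\begin{proof}
Put $\cQ=\cM^\cU_\infty$. If $\cM^\cV_\infty$ were a proper initial segment of
$\cQ$, it would be sound, so the main branch of $\cV$ would not drop. This
contradicts the universality of $W$. Hence
$\cQ\trianglelefteq\cM^\cV_\infty$.

Suppose that the main branch of $\cU$ drops, or does not lie above $\cM$. Let
$G$ be the extender used at its last drop if there is one, and its first
extender otherwise. Let $\mu=\crit(G)$, let $\cP$ be the model to which $G$ is
applied, and let $k:\cP\to\cQ$ be the branch embedding.

If there has been a drop, in $\cU$ or on the branch of $\cT$ leading to $\cP$,
then Lemma~\ref{branch}(a) applies. Otherwise $\cP$ is a weasel from $\cT$ with
the hull property at $\mu$, and $\mu<\xi$. Now
$\nu(G)\geq(\xi^+)^\cM>\mu^+$, so $G\res\mu^+$ witnesses that $\cQ$ lacks the
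hull property at $\mu^+$. Thus Lemma~\ref{branch}(b) applies. In either case
$G$ is compatible with an extender used in $\cV$, a contradiction.
\end{proof}

By universality, $\lh(\cV)<\Omega$ in Lemma~\ref{coit} when $\cM$ is set-sized.

To prove (2), we shall need (1) for extenders of length above $\Omega_0$. So
until the end of Lemma~\ref{uncountable}, $\cT$ is any normal tree on $W$ of
length $\theta+1<\Omega$, with last model $\cN$. Likewise $F$ is any extender
in $V_\Omega$ that coheres with $\cN$, is longer than the extenders of $\cT$,
and has critical point below $\Omega_0$. Put
$$\kappa=\crit(F),\quad\nu=\nu(F),\quad\lambda=\lh(F),\quad
\cM=(\cN\|\lambda,F),\quad\tau=(\kappa^+)^\cM,$$
and let $\delta$ be the largest cardinal of $\cM$. Thus $\delta=\nu$ unless $F$
is of type II. The fragments $F\cap([\nu]^{<\omega}\times\cN\|\alpha)$, for
$\alpha<\tau$, belong to $\cM$ and appear cofinally in it. Hence
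$$\cf(\tau)=\cf(\lambda).$$
The lengths of the extenders of $\cT$ are cardinals of $\cM$, so
$\cT[\delta]=\cT$.

Let $\cP\trianglelefteq\cM^\cT_\gamma$ be the model to which $F$ would be
applied in a normal extension of $\cT$, and let $n$ be the degree. Let
$$i:\cP\to\cP^F=\ult_n(\cP,F)$$
be the ultrapower map. Either $\cP$ is a weasel with the hull property at
$\kappa$, or $\cP$ satisfies Lemma~\ref{branch}(a) at $\kappa$ with
$p=p_{n+1}(\cP)\setminus\kappa$. The model $\cP^F$ agrees with $\cN$ below
$\lambda$, which is its successor of $\delta$. It agrees with $\ult(\cM,F)$
below $i(\kappa)$.

\begin{lemma}\label{end}
Let $\xi$ be $\kappa$ or $\delta$. Suppose that the coiteration $(\cU,\cV)$ of
$\fP(\cT,\cP^F,\xi)$ is successful, and let $j:\cP^F\to\cQ$ be given by
Lemma~\ref{coit}. Then $j(\kappa)=\kappa$. If $j\res\delta=\id$, then $F$ is on
the $\cN$-sequence.
\end{lemma}

\begin{proof}
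By the agreement between $\cP^F$ and $\cN$, the tree $\cV$ extends $\cT$, its
further extenders have length $\geq\lambda$, and the extenders of $\cU$ have
length $>\lambda$. It is enough to find $\eta\geq\theta$ with
$\cM\trianglelefteq\cM^\cV_\eta$. For if $\eta>\theta$, then $\cM^\cV_\eta$
agrees with $\cN$ below $\lh(E^\cV_\theta)\geq\lambda$ and is passive at that
ordinal, so $\cM\trianglelefteq\cN$.

Apply Lemma~\ref{branch} to $k=j\circ i$. We get an extender $E=E^\cV_\eta$ on
the main branch of $\cV$ that is compatible with $k$. If $\crit(j)=\kappa$,
then $k(A)\cap[j(\kappa)]^{<\omega}=j(A)$ for all
$A\subseteq[\kappa]^{<\omega}$ in $\cP$. So $E$ would be compatible with the
first extender on the main branch of $\cU$, which is impossible.

Now assume that $j\res\delta=\id$. If $j\res\nu=\id$, put $\cM^*=\cM$.
Otherwise $F$ is of type II and $\crit(j)=\delta$. In that case put
$\cM^*=(\cQ\|j(\lambda),F^*)$, where $F^*$ is the union of the images under $j$
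of the fragments of $F$. Since $j$ is continuous at $\lambda$, the structure
$\cM^*$ is a type II premouse and $j\res\cM$ is a $0$-embedding into it.

In both cases the top extender $F^*$ of $\cM^*$ is compatible with $k$, and
hence with $E$. If $\nu(E)<\nu(F^*)$, then the initial segment condition for
$\cM^*$ puts $E$ in $\cQ$, which is impossible because $E$ is used in $\cV$. So
$F^*$ is $E$ or the trivial completion of an initial segment of $E$. The
ordinal $\nu(F^*)$ indexes no extender, as it is a successor ordinal or a
cardinal of $\cM^*$. The initial segment condition for $E$ therefore gives
$\cM^*\trianglelefteq\cM^\cV_\eta$, and $\eta\geq\theta$ because
$\lh(E)\geq\lambda$. If $\cM^*=\cM$, we are done.

Suppose that $\crit(j)=\delta<\nu$. The language of type II premice has a
constant for $\nu$, and $\nu$ has cardinality $\delta$ in $\cM$. So
$\Hull_1^\cM(\delta)$ contains a surjection from $\delta$ onto $\nu$. Since
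$\cM$ is generated by $\nu$, we get $\cM=\Hull^\cM_1(\delta)$. Apply
Lemma~\ref{branch}(a) to $j\res\cM:\cM\to\cM^*$ and the tree
$\cV\res(\eta+1)$, with $n=0$ and $p=\emptyset$. It shows that an extender of
$\cV$ with critical point $\delta$ is applied to $\cM$. So
$\cM\trianglelefteq\cM^\cV_{\eta'}$ for some $\eta'$ with
$\delta<\nu(E^\cV_{\eta'})$, and this inequality implies $\eta'\geq\theta$.
\end{proof}

The next lemma uses nothing about $F$ beyond coherence.

\begin{lemma}\label{level}
Let $\cR$ be a passive proper initial segment of $\cN\|\tau$ with
$\rho_\omega(\cR)=\kappa$, and let $\delta\leq\beta<\lambda$. There are a
proper initial segment $\cR'$ of $\cN\|\lambda$ and an elementary
$e_0:\cR\to\cR'$ such that $e_0\res\kappa=\id$, $e_0(\kappa)>\beta$, and
$$A\in F_a\iff a\in e_0(A)$$
for all $a\in[\beta]^{<\omega}$ and $A\subseteq[\kappa]^{|a|}$ in $\cR$.
\end{lemma}

\begin{proof}
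The model $\cN\|\tau$ satisfies the following statement: for every infinite
cardinal $\rho<\kappa$, every level $\cS$ above $\kappa$ and every finite
$x\subseteq\cS$, there are a level $\cH$ below $\rho^+$ and an elementary
$h:\cH\to\cS$ with $(\rho+1)\cup x\subseteq\ran(h)$. Indeed, the least
counterexample $(\rho,\cS,x)$ would be definable in $\cN\|\tau$, and so would
belong to $\Hull^{\cN\|\tau}_\omega(\rho)$. By (F4), applied in
$\cN\|\lambda$, this hull collapses to a level of $\cN$. The inverse of the
collapse restricts to a suitable $h$, and $h\in\cN\|\tau$ by acceptability.

Write $\cR=\Hull^\cR_\omega(\kappa\cup p)$ with $p$ finite. Use the statement
in $\ult(\cN\|\tau,F)$, with $\rho=\delta$, $\cS=i(\cR)$ and
$x=i(p)\cup\{\beta\}$. We get a level $\cR'$ below $\lambda$, which is a level
of $\cN$ by coherence, and an elementary $h:\cR'\to i(\cR)$. The range of $h$
includes $\beta+1$ and $i[\cR]$. Put $e_0=h^{-1}\circ i\res\cR$.
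\end{proof}

Call $\cP$ \emph{exceptional} if it is active of type II, $n=0$, and its top
extender has critical point below $\kappa$. Let $\cP_0$ be the passive reduct
of $\cP$ if $\cP$ is exceptional, and let $\cP_0=\cP$ otherwise.

\begin{lemma}\label{iterable}
If $\cf(\lambda)>\omega$, then $\fP(\cT,\ult_n(\cP_0,F),\delta)$ is iterable.
\end{lemma}

\begin{proof}
We verify the criterion in (F3). Fix $\pi$; if $\cP_0$ is a weasel, it is
replaced by a set-sized initial segment. Since
$\cf(\tau)=\cf(\lambda)>\omega$,
$$\alpha=\sup\pi[\bar\tau]<\tau\qquad\text{and}\qquad
\beta=\sup\pi[\bar\lambda]<\lambda.$$

Let $\cH$ be the $n$-ultrapower of $\bar\cP_0$ by the long extender of length
$\kappa$ derived from $\pi$. Let $\pi_0:\bar\cP_0\to\cH$ be the ultrapower map
and $\sigma:\cH\to\cP_0$ the factor map. By \cite[\S2.5]{MiSchSt}, $\cH$ is a
premouse and $\pi_0$ is an $n$-embedding that agrees with $\pi$ below
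$\bar\tau$. Also $\alpha=(\kappa^+)^\cH$, and $\sigma$ is a weak $n$-embedding
with $\sigma\res\alpha=\id$. The only case in which such an ultrapower can fail
to be a premouse has been removed by passing from $\cP$ to $\cP_0$.

The phalanx $\fP(\cT,\cP_0,\kappa)$ is iterable by (F2). Copying by $\sigma$,
we see that $\fP(\cT,\cH,\kappa)$ is iterable. So Lemma~\ref{coit} gives a
normal tree $\cV$ extending $\cT[\kappa]$ and an $n$-embedding
$$k:\cH\to\cQ\trianglelefteq\cM^\cV_\infty\qquad\text{with }k\res\kappa=\id.$$

Let $\cM^\cT_\eta$ be the last model of $\cT[\kappa]$. It agrees with $\cN$
below $\tau$. Let $\cR_0$ be its first level of height $\geq\alpha$ that
projects to $\kappa$, and put $\cR=\cJ_1(\cR_0)$. This is a proper initial
segment of $\cN\|\tau$. Throughout the coiteration, $\alpha$ is the successor
of $\kappa$ on the $\cH$ side. So if $\cV=\cT[\kappa]$, then
$\cQ\trianglelefteq\cR_0$. Otherwise
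$\alpha\leq\lh(E^\cV_\eta)\leq\OR^{\cR_0}$, and every extender of $\cV$ with
critical point $\geq\kappa$ that is applied to $\cM^\cT_\eta$ drops to an
initial segment of $\cR_0$. Thus the part of $\cV$ beyond $\cT[\kappa]$ is a
tree on $\fP(\cT,\cR,\kappa)$.

Take $e_0:\cR\to\cR'$ from Lemma~\ref{level} for this $\cR$ and $\beta$. Copy
that part of $\cV$, using $e_0$ on $\cR$ and the identity on the models of
$\cT[\kappa]$. The copied extenders have length greater than $e_0(\kappa)$, and
$e_0(\kappa)>\delta$. Each of their critical points is either below $\kappa$ or
at least $e_0(\kappa)$. Those of the first kind are applied to the models that
$\cT$ prescribes. Those of the second kind are applied to later models, or to
the initial segments of $e_0(\cR_0)$ that the rules for $\cN$ prescribe. So the
copy continues $\cT$ to a normal tree $\cV'$ with $\cV'[\delta]=\cT$. The
copying does not break down, since $W$ is iterable and cofinal wellfounded
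branches are unique.

The last copy map restricts to a weak $n$-embedding $e_1:\cQ\to\cQ'$, where
$\cQ'\trianglelefteq\cM^{\cV'}_\infty$, and $e_1$ agrees with $e_0$ on
$\cR\|\alpha$. Put
$$e_2=e_1\circ k\circ\pi_0:\bar\cP_0\to\cQ'.$$
Let $A\subseteq[\bar\kappa]^{<\omega}$ be in $\bar\cP_0$. Then
$\pi(A)\in\cR\|\alpha$, and $k(\pi(A))\cap[\kappa]^{<\omega}=\pi(A)$. Hence
$e_2(A)\cap[e_0(\kappa)]^{<\omega}=e_0(\pi(A))$. So for
$a\in[\bar\lambda]^{<\omega}$,
$$A\in\bar F_a\iff\pi(A)\in F_{\pi(a)}\iff\pi(a)\in e_0(\pi(A))
\iff\pi(a)\in e_2(A).$$
It follows that
$$e([a,f])=e_2(f)(\pi(a))$$
defines a weak $n$-embedding $e:\ult_n(\bar\cP_0,\bar F)\to\cQ'$ with
$e\res\bar\lambda=\pi\res\bar\lambda$. (When $n>0$, $e_2$ acts on $f$ by moving
the parameters in its definition.) In particular $e(\bar\delta)=\delta$, so
$e$, $\cV'$ and $\cQ'$ are as (F3) requires.
\end{proof}

\begin{lemma}\label{uncountable}
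If $\cf(\lambda)>\omega$, then $F$ is on the $\cN$-sequence.
\end{lemma}

\begin{proof}
The proof is by induction on $\kappa<\Omega_0$, for all $\cT$ and $F$ at once.
By Lemma~\ref{end}, it suffices to show that the coiteration $(\cU,\cV)$ of
$\fP(\cT,\cP^F,\delta)$ is successful. If $\cP$ is not exceptional, this
follows from Lemma~\ref{iterable}.

Suppose that $\cP$ is exceptional, and let $\kappa'<\kappa$ be the critical
point of its top extender. We have $\cP=\Hull_1^\cP(\kappa\cup p_1(\cP))$. If
witnesses to $\Sigma_1$ formulas are restricted to a bounded part of $\cP$,
then the resulting part of this hull is bounded in $\tau$. These parts exhaust
$\tau$. Therefore
$$\cf((\kappa'^+)^\cP)=\cf(\OR^\cP)=\cf(\tau)>\omega.$$

Suppose that at some stage $\cU$ is due to use the top extender $F'$ of a model
reached from $\cP^F$ without dropping. Then $F'$ has critical point $\kappa'$
and measures the subsets of $\kappa'$ in $\cP$, so $\cf(\lh(F'))>\omega$. It
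coheres with the current model of $\cV$, and is longer than the extenders that
$\cV$ has used so far. By the induction hypothesis, $F'$ is on the sequence of
that model. So $F'$ is not part of a disagreement after all.

Thus $\cU$ never uses such an extender. We may therefore read it as a tree on
$\fP(\cT,\ult_0(\cP_0,F),\delta)$, and Lemma~\ref{iterable} shows that the
coiteration is successful.
\end{proof}

This proves the theorem under (1). Now return to the original $\cT$ and $F$, so
that $\lambda<\Omega_0$, and assume (2).

We claim that $\fP(\cT,\cP^F,\kappa)$ is iterable. Given $\pi$ as in (F3),
apply countable completeness to all the pairs $(a,A)$ in $\ran(\pi)$, and let
$g$ be the resulting map. Then
$$e([a,f])=\pi(f)(g[\pi(a)])$$
defines a weak $n$-embedding from $\ult_n(\bar\cP,\bar F)$ into $\cP$. It
agrees with $\pi$ below $\bar\kappa$, and $e(\bar\kappa)<\kappa$. The criterion
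in (F3) is met with the tree $\cT\res(\gamma+1)$, and the claim follows.

Let $(\cU,\cV)$ be the coiteration of this phalanx, and let $j$ be as in
Lemma~\ref{end}. By that lemma we may assume that $\mu=\crit(j)$ exists and
$\kappa<\mu<\delta$. Let $G$ be the first extender on the main branch of $\cU$.
It has critical point $\mu$, and $\nu(G)\geq\lambda$ because $\lambda$ is a
cardinal below $\lh(G)$. By the initial segment condition, the trivial
completion of $G\res\lambda$ is on the sequence of the model from which $G$ was
taken. Its length is greater than $\lambda$ and less than the successor of
$\lambda$ in $\cP^F$. By the agreement between the models of $\cU$, it is on
the sequence of $\cP^F$, and hence on that of $\ult(\cM,F)$. So $\mu$ crosses
$F$.

By (2), $\cf(\lh(G))=\cf((\mu^+)^\cM)>\omega$. At the stage where it is used,
$G$ coheres with the current model of $\cV$ and is longer than the extenders
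that $\cV$ has used so far. Since $\mu<\Omega_0$, Lemma~\ref{uncountable} puts
$G$ on the sequence of that model. But $G$ was part of a disagreement. This
contradiction proves Theorem~\ref{main}.
\end{proof}

\section{Applications}

Mitchell and Schimmerling \cite{MiSch} proved that
$\cf((\kappa^+)^K)\geq|\kappa|$ for every cardinal $\kappa\geq\omega_2$ of $K$.
With Theorem~\ref{main}, this gives maximality from coherence alone.

\begin{theorem}\label{total}
Let $F\in V_\Omega$ cohere with $K$ and measure all subsets of its critical
point that lie in $K$. If $\crit(F)\geq\omega_2$, then $F$ is on the
$K$-sequence.
\end{theorem}

\begin{proof}
We have $\cf(\lh(F))=\cf((\crit(F)^+)^K)>\omega$.
\end{proof}

\begin{theorem}\label{closed}
Let $\cT$, $\cN$ and $F$ be as in Theorem~\ref{main}, without assuming (1) or
(2). If every countable subset of $\nu(F)$ belongs to
$\ult(\cN\|\lh(F),F)$, then $F$ is on the $\cN$-sequence.
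\end{theorem}

\begin{proof}
The successor of $\crit(F)$ in the ultrapower is regular there and is at most
$\nu(F)$. So it has uncountable cofinality, and (1) holds.
\end{proof}

The next theorem restates Theorem~\ref{main}(1) as a fact about comparison.

\begin{theorem}
In the coiteration of $K$ with a mouse of height $\leq\Omega$, every extender
used on the side of that mouse has length of countable cofinality.
\end{theorem}

\begin{proof}
Such an extender coheres with the current iterate of $K$, is longer than the
extenders used to reach that iterate, and is not on its sequence.
\end{proof}

When $K$ is small enough, crossing does not occur at all.

\begin{theorem}\label{small}
Suppose that no level of $K$ has cardinals $\kappa<\mu$ such that, in that
level, the total extenders with critical point $\kappa$ have lengths unbounded
in $\mu$, and some total extender with critical point $\mu$ has length greater
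than $\mu^{++}$. Then countable completeness alone suffices in
Theorem~\ref{main}.
\end{theorem}

\begin{proof}
If $\mu$ crosses $F$, then the ultrapower by $F$ has such a level below the
image of $\crit(F)$, as witnessed by $\crit(F)$ and $\mu$. By elementarity,
$\cN$ has such a level. The existence of such a level is a $\Sigma_1$
statement, so it passes back along the main branch of $\cT$ to $K$.
\end{proof}

\section{Countably complete extenders}

Slightly beyond the bound in Theorem~\ref{small}, countable completeness no
longer suffices.

Call a premouse $\cS$ \emph{crossed} if it satisfies $\ZFCm$ and has a total
extender $E$ on its sequence that is crossed by some $\mu$ with
$(\mu^+)^\cS<\lh(E)$. In that case $\mu$ also crosses the trivial completion of
$E\res\mu^+$. To see this, pull back along the factor map the statement that
some extender with critical point $\mu$ has length greater than $\mu^{++}$. The
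same argument shows that $\cS$ is crossed if its sequence witnesses that there
are two strong cardinals.

For a crossed $\cS$, we let $E$ be the shortest such extender with
$\nu(E)=(\mu^+)^\cS$, and put $\kappa=\crit(E)$, $\nu=\nu(E)$ and
$\lambda=\lh(E)$. These objects are definable in $\cS$.

\begin{theorem}\label{counter}
\begin{enumerate}
\item[(a)] Suppose that some level of $K$ is crossed. Then there are a normal
tree $\cT$ on $K$ of length $\omega_1+1$ and a countably complete extender $F$
such that $F$ coheres with $\cM^\cT_\infty$, is longer than every extender of
$\cT$, and is not on the $\cM^\cT_\infty$-sequence.
\item[(b)] Suppose that $V_\Omega\subseteq K$ and that $K|\theta$ is crossed
for some regular $\theta<\Omega$. Then some countably complete extender, whose
critical point is measurable, coheres with $K$ and is not on the $K$-sequence.
\item[(c)] Under the hypothesis of (b), there is a generic extension, by a
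poset in $V_\Omega$, in which some countably complete extender with critical
point $\omega_1$ is total on $K$, coheres with $K$, and is not on the
$K$-sequence.
\end{enumerate}
\end{theorem}

The hypothesis of (b) holds, for example, in the minimal proper class mouse
with two strong cardinals and a measurable cardinal above them. The extender in
(b) belongs to $K$, so it also shows that totality is needed in the theorem of
\cite{Sz2} quoted in the introduction.

\begin{proof}[Proof of Theorem~\ref{counter}]
We first find an extra extender in a generic extension of a crossed mouse. We
then show that one exists outright if the mouse is generated by $\kappa$ and a
countable set.

\begin{lemma}\label{virtual}
Let $\cS$ be a crossed mouse. There is a regular cardinal
$\lambda_0>\kappa^+$ of $\cS$ such that $\Col(\omega,\lambda)$ forces over
$\cS$ that there is an elementary $\sigma:\cS\|\lambda_0\to\cS\|\lambda$ that
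is the identity on $\cS\|\kappa^+$ and whose range is an elementary
substructure of the active premouse $\cS|\lambda$.
\end{lemma}

\begin{proof}
Let $G$ be on the sequence of $\ult(\cS,E)$, with critical point $\mu$ and
length greater than $\lambda$. Then $G$ is total on $\cS$, and $E$ followed by
$G$ is a normal tree with last model $\cS'=\ult(\cS,G)$. Let $j:\cS\to\cS'$ be
the ultrapower map. Since $\cS'$ agrees with $\ult(\cS,E)$ below $\lh(G)$,
$$\cS'\|\lambda=\cS\|\lambda\qquad\text{and}\qquad\lambda=(\mu^{++})^{\cS'}.$$
So $j$ restricts to an elementary map from $\cS'\|\lambda$ into
$\cS'\|j(\lambda)$. This map is the identity on $\cS'\|\kappa^+$, and its range
is elementary in $j(\cS|\lambda)=\cS'|j(\lambda)$.

Let $g$ be $\Col(\omega,j(\lambda))$-generic over $V$. The existence of such a
map is a $\Sigma^1_1$ statement about structures that are countable in
$\cS'[g]$, so it holds in $\cS'[g]$. Thus $\cS'$ satisfies the conclusion of
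the lemma for $j(\kappa)=\kappa$ and $j(\lambda)$, with $\lambda$ in the role
of $\lambda_0$. The lemma follows by the elementarity of $j$.
\end{proof}

\begin{lemma}\label{actual}
Let $\cS$ be a crossed mouse with $\cS=\Hull_\omega^\cS(\kappa\cup Z)$, where
$Z$ is countable. Then there is an extender $F$ with critical point $\kappa$
that is total on $\cS$, coheres with $\cS$, and is not on the $\cS$-sequence.
If $E$ is countably complete, then so is $F$.
\end{lemma}

\begin{proof}
In $\cS$, the ordinal $\lambda$ has cofinality $\kappa^+$ and $\nu$ is regular.
So every function in $\cS$ from $\kappa$ into $\cS\|\lambda$ is coded, over
some level below $\lambda$, by a bounded subset of $\nu$. Hence every such
function belongs to $\cS\|\lambda$.

Take $\lambda_0$ from Lemma~\ref{virtual}, and enumerate $Z$ as
$\langle z_m\mid m<\omega\rangle$. Let $Y_m$ be the set of elements of
$\cS\|\lambda_0$ that are $\Sigma_{m+1}$-definable over $\cS$ from
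$\kappa\cup\{z_0,\dots,z_m\}$. Then $Y_m$ belongs to $\cS$ and has size
$\kappa$ there. Choose a surjection $f_m:\kappa\to Y_m$ in $\cS\|\lambda_0$.
Every function in $\cS$ from $\kappa$ into $\cS\|\lambda_0$ has its range
contained in some $Y_m$.

We look for functions $y_m\in\cS\|\lambda$ with domain $\kappa$, and integers
$\ell(m,t)$ for $m<\omega$ and $t$ a Skolem term of $\cS|\lambda$, such that
\begin{enumerate}
\item[(i)] $y_0,\dots,y_m$ satisfy in $\cS\|\lambda$ the same formulas, with
parameters from $\cS\|\kappa^+$, that $f_0,\dots,f_m$ satisfy in
$\cS\|\lambda_0$, and
\item[(ii)] $t^{\cS|\lambda}(y_0,\dots,y_m,\alpha)\in\ran(y_{\ell(m,t)})$ for
all $\alpha<\kappa$.
\end{enumerate}
Each requirement involves only finitely many of the choices. So the solutions
are the infinite branches of a tree of height $\omega$ in $V$.

There is a solution in a generic extension of $V$. Take $\sigma$ from
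Lemma~\ref{virtual} and put $y_m=\sigma(f_m)$. Then (i) holds. The function
$\alpha\mapsto t^{\cS|\lambda}(y_0,\dots,y_m,\alpha)$ belongs to
$\cS\|\lambda$, and is definable over $\cS|\lambda$ from elements of
$\ran(\sigma)$. So it is $\sigma(f)$ for some $f$. If
$\ran(f)\subseteq Y_\ell$, then $\ell$ will serve as $\ell(m,t)$. By the
absoluteness of wellfoundedness, there is a solution in $V$.

Given a solution in $V$, define $\sigma(f_m(\alpha))=y_m(\alpha)$. By (i),
$\sigma:\cS\|\lambda_0\to\cS\|\lambda$ is elementary and is the identity on
$\cS\|\kappa^+$. By (ii), its range is elementary in $\cS|\lambda$. Pulling
back the predicate for $E$, we obtain a premouse $(\cS\|\lambda_0,F)$ with
$$A\in F_a\iff A\in E_{\sigma(a)}.$$
So $F$ has critical point $\kappa$, is total on $\cS$, and is countably
complete if $E$ is. Since $\lambda_0$ is a cardinal of $\cS$, no extender on
the $\cS$-sequence has length $\lambda_0$.
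\end{proof}

For (a), let $\cS_0$ be the collapse of the set of definable elements of a
crossed level of $K$. Then $\cJ_1(\cS_0)$ is a sound mouse projecting to
$\omega$, so it is a level of $K$. Let $\cT$ be the linear iteration of length
$\omega_1+1$ that uses the extender $E$ of $\cS_0$ and its images. This is a
normal tree on $K$ that drops at once to $\cJ_1(\cS_0)$. Write $\cS_\alpha$,
$E_\alpha$ and $\kappa_\alpha$ for the images of $\cS_0$, $E$ and $\kappa$, and
$i_{\alpha,\beta}$ for the iteration maps. The extenders of $\cT$ have
countable length, $\kappa_{\omega_1}=\omega_1$, and $\cS_{\omega_1}$ is
generated by $\omega_1$ and the countable set $i_{0,\omega_1}[\cS_0]$.

Any countably many pairs $(a,A)$ from $E_{\omega_1}$ are the images under one
map $i_{\alpha,\omega_1}$ of pairs $(a',A')$ from $E_\alpha$. Then
$a'\in i_{\alpha,\alpha+1}(A')$ and $a'\subseteq\kappa_{\alpha+1}$, so
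$a'\in A$. Thus $i_{\alpha,\omega_1}^{-1}$ witnesses that $E_{\omega_1}$ is
countably complete. Lemma~\ref{actual}, applied to $\cS_{\omega_1}$, now gives
(a).

For (b) and (c), let $E$, $\kappa$, $\mu$ and $\nu$ be those of $K|\theta$.
Since $V_\Omega\subseteq K$, the extender $E$ is total on $V$ and
$\kappa$-complete. Let $\rho=\kappa$ for (b), and $\rho=(\kappa^+)^K$ for (c).
Let $h:\cS\to K|\theta$ be the inverse of the collapse of
$\Hull^{K|\theta}_\omega(\rho)$, and put $E'=h^{-1}(E)$. By (F4), $\cS$ is a
level of $K$. It is crossed, and
$$A\in E'_a\iff A\in E_{h(a)}.$$
So $E'$ is countably complete. When $\rho=\kappa$, Lemma~\ref{actual} applies
to $\cS$ with $Z=\emptyset$, and this proves (b).

Now let $\rho=(\kappa^+)^K$, so that $E'$ is total on $K$. We force to make
$\cf(\rho)=\omega$ while keeping $E'$ countably complete. The set
$\ran(h)\cap\nu$ has size $\kappa^+$, so it is enumerated by a function
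$y\in K|\nu$ with domain $\kappa^+$. Choose a finite $b\subseteq\nu$ with
$\kappa\in b$ such that $y=[b,f]_E$ for some $f$. Every ordinal below
$\kappa^+$ is represented on the coordinate $\{\kappa\}$. Hence for each
$\xi<\nu(E')$ there is a function $g_\xi\in K$ with $h(\xi)=[b,g_\xi]_E$.

If $A\in E'_a$, then for $E_b$-almost every $u$, the map $\xi\mapsto g_\xi(u)$
is order preserving on $a$ and sends $a$ to an element of $A$. So $E'$ is
countably complete in any extension of $V$ in which every countable subfamily
of $E_b$ has nonempty intersection.

First force with the pairs $(s,B)$ such that $s\subseteq[\kappa]^{|b|}$,
$|s|<\kappa$ and $B\in E_b$. Here $(s',B')$ extends $(s,B)$ iff
$s\subseteq s'\subseteq s\cup B$ and $B'\subseteq B$. This forcing is
${<}\kappa$-closed and has the $\kappa^+$-chain condition. It adds a set $C$ of
size $\kappa$ with $|C\setminus B|<\kappa$ for all $B\in E_b$. Next force with
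$\Col(\omega,{<}\kappa)$, so that $\kappa=\omega_1$ and $\rho=\omega_2$.
Finally use Namba forcing, which preserves $\omega_1$ and adds a countable set
$Z$ cofinal in $\rho$. The core model is unchanged by these forcings
\cite{St}.

In the final model, $C$ is uncountable and $C\setminus B$ is countable for each
$B\in E_b$. So $E'$ is countably complete. Moreover,
$\Hull^\cS_\omega(\kappa\cup Z)$ includes $\rho$, and is therefore all of
$\cS$. Lemma~\ref{actual}, applied in the final model, gives (c).
\end{proof}

\end{document}
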